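\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[a4paper,margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal Deutsch-Jozsa Like Algorithms for Testing the Equality of $n$ Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gangopadhyay, Manabputra, Behera and Panigrahi [arXiv:1708.06375] used entanglement to decide whether $n$ one-bit functions are constant or balanced, and whether they are equal, with $n$ queries in place of $n+1$. We solve this problem optimally for Boolean functions of $m$ bits. The number of queries needed to answer with certainty is exactly $n2^{m-1}$ if the black boxes are called one at a time, and exactly $n2^{m-1}-1$ if they can be addressed in superposition. The classical optimum is $n2^{m-1}+\max\{1,2^{m-1}-\lceil n/2\rceil\}$, and calling the boxes on unentangled pure states improves on it by only $O(2^{m/2})$. For fixed $n$, the saving due to entanglement therefore grows from one query to $(1-o(1))2^{m-1}$ queries. We also treat functions with many output bits and permutations. In particular, comparing two permutations of $N=2^m$ points takes exactly $2N-\lceil2\sqrt N\rceil$ in-place queries.
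\end{abstract}

\section{Introduction}

The algorithms of Deutsch \cite{Deutsch} and of Deutsch and Jozsa \cite{DJ} tell a constant function from a balanced one with a single query. Huang, Goswami, Bao and Panigrahi \cite{Huang} considered two one-bit functions of the same type and asked two questions together:
\begin{itemize}
\item Is the common type constant or balanced?
\item Are the functions equal?
\end{itemize}
They showed that two queries suffice with entanglement and that three are needed without it. Gangopadhyay, Manabputra, Behera and Panigrahi \cite{GMBP} extended the algorithm to $n$ one-bit functions. They used $n$ queries against $n+1$ classically, and conjectured that no quantum algorithm does better.

Here we take $n\ge2$ functions from $m$ bits to $r$ bits, where $1\le r\le m$. Throughout,
\begin{align}
N=2^m,\qquad q=2^r,\qquad k=N/q,\qquad B=N-k .
\end{align}
A function is \emph{balanced} if it takes each of its $q$ values $k$ times. Table \ref{tab} lists our results. In it, $h=\max\{1,\lfloor n/q\rfloor\}$, $\delta$ is $1$ for $r=1$ and $0$ otherwise, and
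\begin{align}\label{Delta}
\Delta=\min\Big\{j_1+\dots+j_n\ :\ j_i\in\mathbb Z_{\ge0},\ \prod_i(j_i+1)\ge N\Big\}.
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{l l l l}
\hline\hline
Access to the boxes & Functions & Optimal number of queries & Theorem\\
\hline
Joint (in superposition) & $r=1$ or $m\ge2r$ & $nB-1$ & \ref{upper}, \ref{lower}\\
Joint (in superposition) & other $m,r$ & between $nB-\Delta$ and $nB-1$ & \ref{upper}, \ref{lower}\\
Separate & all $m,r$ & $nB$ & \ref{upper}, \ref{lower}\\
Classical & all $m,r$ & $D=nB+\max\{\delta,\,k-n+h\}$ & \ref{classical}\\
Separate, unentangled & $r=1$ & between $D-2\sqrt N-5$ and $D$ & \ref{product}\\
Joint, in-place & permutations & $nB-\Delta$ & \ref{perm}\\
\hline\hline
\end{tabular}
\caption{Queries needed to answer with certainty. The problem of \cite{GMBP} is the case $m=r=1$, where $B=1$.}
\label{tab}
\end{table}

Thus the conjecture of \cite{GMBP} is true when the boxes are called separately, as in the circuits of that paper. It is false in the usual query model, where the index of the box is a quantum register too.

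Our algorithms use two known methods. One is the Fourier sampling of van Dam \cite{vanDam}, in the general form given by Zhandry \cite{Zhandry}. The other is its non-abelian extension by Copeland and Pommersheim \cite{CP}. These methods are known to be optimal for identifying a coset in a group of oracles. That does not give our lower bounds, because balanced functions do not form a group in general, and because we ask only whether the functions are equal. For equality itself, the closest results we know are the following two. The equality of $n$ single bits takes $n-1$ exact quantum queries (see \cite{AIN}). Byramji \cite{Byramji} showed that comparing two strings of $2k$ bits, whose concatenation is balanced, takes $3k-1$ classical queries.

Section \ref{prelim} fixes the models. Section \ref{algo} gives the algorithm, and Section \ref{opt} proves the matching lower bounds. Section \ref{compare} deals with classical and unentangled algorithms, and Section \ref{permsec} with permutations. Section \ref{concl} lists what remains open.

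\section{Query Models: Some Preliminaries}\label{prelim}

Let $X=\{0,1\}^m$ and $Y=\{0,1\}^r$. The input is $F=(f_1,\dots,f_n)$ with $f_i:X\to Y$. An algorithm is \emph{exact} if it is correct with probability one on every promised input, and its cost is its worst-case number of queries. There are two kinds of access.
\begin{itemize}
\item \emph{Separate access.} A query applies one unitary $U_{f_i}:\ket{x}\ket{y}\mapsto\ket{x}\ket{y\oplus f_i(x)}$. The index $i$ is classical and may depend on earlier measurement outcomes.
\item \emph{Joint access.} A query applies $U_F:\ket{i}\ket{x}\ket{y}\mapsto\ket{i}\ket{x}\ket{y\oplus f_i(x)}$.
\end{itemize}

A \emph{mask} is a tuple $s=(s_1,\dots,s_n)$ of functions $X\to Y$. Let $|s_i|$ be the number of points where $s_i$ is nonzero, let $|s|=\sum_i|s_i|$, and put $s\cdot F=\bigoplus_{i,x}s_i(x)\cdot f_i(x)$. A query multiplies $\ket{i}\ket{x}H^{\otimes r}\ket{c}$ by $(-1)^{c\cdot f_i(x)}$. We can therefore load the nonzero entries of $s$ into $T$ query registers, pad with $c=0$, query each register and unload. This implements
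\begin{align}\label{kick}
\ket{s}\longmapsto(-1)^{s\cdot F}\ket{s}
\end{align}
on all masks with $|s|\le T$, with $T$ parallel joint queries. Likewise, $B$ separate queries to each box implement (\ref{kick}) on all masks with $|s_i|\le B$ for every $i$.

For lower bounds we use the polynomial method \cite{Beals,deWolf}. A monomial of degree $d$ is a product of $d$ indicators of conditions $f_i(x)=y$. The matrix entries of an oracle have degree at most one. So, for a fixed record of measurement outcomes, every unnormalized amplitude after $T$ queries is a polynomial of degree at most $T$. With separate access, its degree in $f_i$ is at most the number of calls to box $i$ in that record.

Fix a balanced $z$ and an exact algorithm, and choose a final amplitude $p$ that is nonzero on $(z,\dots,z)$. It belongs to the answer `balanced and equal'. Hence
\begin{align}\label{poly}
p(z,\dots,z)\ne0,\qquad p(f_1,\dots,f_n)=0\ \text{ if the $f_i$ are balanced and not all equal.}
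\end{align}

\section{The Proposed Algorithm}\label{algo}

\textbf{Problem:} The functions $f_1,\dots,f_n:X\to Y$ are promised to be all constant or all balanced. Find which is the case, and find whether $f_1=\dots=f_n$.

\medskip
We first place the promised inputs in a vector space $V$ over $\mathbb F_2$. For $m=1$, let $V$ consist of the tuples $f_i(x)=a_i\oplus bx$. For $m\ge2$, let
\begin{align}
V=\Big\{F\ :\ \bigoplus_x f_i(x)=0\text{ for every }i\Big\}.
\end{align}
This contains the promised inputs, since each output bit of $f_i$ equals $1$ at $0$, $N/2$ or $N$ points, and these numbers are even.

Let $W\subset V$ consist of the tuples in which all $f_i$ are the same constant. Adding an element of $W$ to $F$ changes neither answer, so it is enough to find the coset $F\oplus W$. Call two masks \emph{equivalent} if they define the same linear functional $F\mapsto s\cdot F$ on $V$. Every functional on $V$ comes from a mask. Its restriction to $W$ is described by $\sigma(s)=\bigoplus_{i,x}s_i(x)\in Y$.

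\begin{lemma}\label{masks}
There is a $c\in Y$ such that every mask with $\sigma(s)=c$ is equivalent to a mask with $|s|\le nB-1$.
\end{lemma}

\begin{proof}
For $m\ge2$ take any $c\ne0$. Adding a constant to $s_i$ gives an equivalent mask. Adding its most frequent value makes $|s_i|\le N-k=B$, with equality only if $s_i$ is balanced. A balanced $s_i$ has $\bigoplus_xs_i(x)=0$. Since $c\ne0$, some $s_i$ is not balanced.

For $m=1$ take $c=(n-1)\bmod2$. A functional has the form $\beta b\oplus\bigoplus_{i\in I}a_i$, and $\sigma=c$ means $|I|\equiv n-1\pmod 2$. So $|I|\le n-1$. If $I$ is nonempty, write the functional as $\bigoplus_{i\in I}f_i(0)$ with one term replaced by $f_i(\beta)$. If $I$ is empty, then $n$ is odd, and $b=f_1(0)\oplus f_1(1)$ has $2\le n-1$ terms.
\end{proof}

Let $S$ contain one such short mask for each functional with $\sigma=c$. The algorithm prepares their uniform superposition and applies (\ref{kick}):
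\begin{align}
\ket{\psi_0}=\frac1{\sqrt{|S|}}\sum_{s\in S}\ket s
\quad\xrightarrow{\ nB-1\text{ queries}\ }\quad
\ket{\psi_F}=\frac1{\sqrt{|S|}}\sum_{s\in S}(-1)^{s\cdot F}\ket s .
\end{align}
The functionals represented in $S$ form a coset of the annihilator of $W$. By the orthogonality of characters, for $F,F'\in V$,
\begin{align}
|\braket{\psi_F|\psi_{F'}}|=\Big|\frac1{|S|}\sum_{s\in S}(-1)^{s\cdot(F\oplus F')}\Big|=
\begin{cases}1,&F\oplus F'\in W,\\0,&\text{otherwise.}\end{cases}
\end{align}
A projective measurement now returns $F\oplus W$ with certainty, and both answers are read off from any member of this coset.

With separate access and $m\ge2$, we let $S$ represent all functionals on $V$. The proof of Lemma \ref{masks} gives representatives with $|s_i|\le B$ for every $i$, and the measurement returns $F$ itself. For $m=1$, the algorithm of \cite{GMBP} calls each box once. We have proved the following.

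\begin{theorem}\label{upper}
The problem can be solved exactly with $nB-1$ joint queries, or with $nB$ separate queries.
\end{theorem}

In the smallest case, $n=2$ and $m=1$, the joint algorithm is that of Bernstein and Vazirani \cite{BV}. One query turns $\frac12(\ket1+\ket2)(\ket0+\ket1)\ket-$ into
\begin{align}
\pm\tfrac12\big(\ket1+(-1)^{a_1\oplus a_2}\ket2\big)\big(\ket0+(-1)^b\ket1\big)\ket- .
\end{align}
The first register shows whether the functions are equal, and the second shows their type.

\section{Optimality of The Proposed Algorithm}\label{opt}

\begin{theorem}\label{lower}
Every exact algorithm for the problem needs
\begin{itemize}
\item[(a)] at least $nB$ queries with separate access;
\item[(b)] at least $nB-1$ queries with joint access if $k\ge q-1$, that is, if $r=1$ or $m\ge2r$;
\item[(c)] at least $nB-\Delta$ queries with joint access, for all $m$ and $r$.
\end{itemize}
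\end{theorem}

Let $g$ be balanced, and let $\mathcal P$ be a partition of $X$ into $d$ blocks, on each of which $g$ is injective. Put $\phi(g\circ\pi)=\sgn\pi$ for each permutation $\pi$ of $X$ that preserves every block. Put $\phi(f)=0$ for all other balanced $f$. We call $\phi$ a \emph{test function with $d$ blocks}; it is a polytabloid in the sense of \cite{Sagan} when the value sets of the blocks are nested. Note that $\phi(f)\ne0$ exactly when $f(P)=g(P)$ for every block $P$.

A monomial $M$ in $f$ of degree less than $N-d$ leaves more than $d$ points unmentioned. Two of them lie in one block. Exchanging them preserves $M$ and changes the sign of $\phi$, so $\sum_f\phi(f)M(f)=0$.

Now let $\phi_1,\dots,\phi_n$ be test functions with $d_1,\dots,d_n$ blocks. A monomial of total degree less than $\sum_i(N-d_i)$ has degree less than $N-d_i$ in some $f_i$. It is therefore orthogonal to $\prod_i\phi_i(f_i)$. For the polynomial $p$ of (\ref{poly}), this gives
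\begin{align}\label{orth}
\deg p<\sum_i(N-d_i)\quad\Longrightarrow\quad\sum_{f\text{ balanced}}p(f,\dots,f)\,\phi_1(f)\cdots\phi_n(f)=0 .
\end{align}
The task is to isolate the term $f=z$ in this sum while using few blocks.

\begin{proof}[Proof of Theorem \ref{lower}(a)]
Split $X$ into $k$ blocks on each of which $z$ takes every value once, and let $\phi_z$ be the resulting test function. Fix all arguments of $p$ except $f_i$ at $z$. By (\ref{poly}), the restricted polynomial is not orthogonal to $\phi_z$. Its degree is thus at least $N-k$, so box $i$ is called at least $B$ times. This holds for every $i$ in the same record.
\end{proof}

Part (b) rests on the next lemma. The device of splitting off one value at a time through an injective raising operator is adapted from work on the Foulkes-Howe map \cite{McKay,OpenAI}.

\begin{lemma}\label{span}
Let $k\ge q-1$. The pointwise products $\phi\phi'$, where $\phi$ and $\phi'$ are test functions with $k$ and $k+1$ blocks, span all complex functions of a balanced $f$.
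\end{lemma}

\begin{proof}
Label the values $1,\dots,q$, and write $[y,t]=\{y,\dots,t\}$. A \emph{pattern} is a list $\mathcal S=(S_1,S_2,\dots)$ of nonempty sets of values in which each value occurs $k$ times. A \emph{placement} of $\mathcal S$ is a partition of $X$ into cells $X_j$ with $|X_j|=|S_j|$. Its \emph{indicator} equals $1$ at $f$ if $f(X_j)=S_j$ for all $j$, and $0$ otherwise. Let $\langle\mathcal S\rangle$ be the span of the indicators of all placements. If all $S_j$ are singletons, then $\langle\mathcal S\rangle$ contains every function.

Let $\mathcal S_0$ consist of $[1,t]$ and $[t+1,q]$ for $1\le t\le q-1$, together with $k-q+1$ copies of $[1,q]$.

\emph{Step 1: every indicator of $\mathcal S_0$ is a product $\phi\phi'$.}
Let $L_t$ and $R_t$ be the cells of $[1,t]$ and $[t+1,q]$, and put $L_0=R_q=\emptyset$. Choose $g$ at which the indicator is $1$. Use the $k-q+1$ cells of $[1,q]$ as blocks of both $\mathcal P$ and $\mathcal P'$. Give $\mathcal P$ the further blocks $L_t\cup R_t$ for $1\le t\le q-1$. Give $\mathcal P'$ the further blocks $L_{t-1}\cup R_t$ for $1\le t\le q$. Then $g$ is injective on every block, and we obtain test functions $\phi,\phi'$ with $k$ and $k+1$ blocks.

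Suppose $\phi(f)\phi'(f)\ne0$. Then $f$ is injective on every block, takes all values on each common block, and satisfies
\begin{align}
f(L_t\cup R_t)=[1,q],\qquad f(L_{t-1}\cup R_t)=[1,q]\setminus\{t\}.
\end{align}
These force in turn $f(R_1)=[2,q]$, $f(L_1)=\{1\}$, $f(R_2)=[3,q]$, $f(L_2)=[1,2]$, and so on. So the indicator is $1$ at $f$. Conversely, if it is $1$ at $f$, then $f=g\circ\pi$ for a $\pi$ preserving every cell, and $\phi(f)\phi'(f)=(\sgn\pi)^2=1$.

\emph{Step 2: splitting a set.}
Suppose that $\mathcal S$ contains a set $S\ni y$ of size $a+1\ge2$, and at least $a$ copies of $\{y\}$. Form $\mathcal S'$ by replacing $S$ with $S\setminus\{y\}$ and $\{y\}$. We claim that $\langle\mathcal S'\rangle\subseteq\langle\mathcal S\rangle$.

Take a placement of $\mathcal S'$. Let $\Omega$ be the union of the cell of $S\setminus\{y\}$ and $a+1$ cells of $\{y\}$, so that $|\Omega|=2a+1$. Keep the cells outside $\Omega$ fixed. For $A\subset\Omega$ of size $a$, let $G_A$ be the indicator of $\mathcal S'$ that has $S\setminus\{y\}$ on $A$ and $y$ on the rest of $\Omega$. For $A'\subset\Omega$ of size $a+1$, let $H_{A'}$ be the indicator of $\mathcal S$ that has $S$ on $A'$ and $y$ on the rest of $\Omega$. Summing over the position of $y$ in $A'$ gives
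\begin{align}
H_{A'}=\sum_{A\subset A',\ |A|=a}G_A .
\end{align}
Let $M_j$ be the inclusion matrix whose rows are the $(j+1)$-subsets and whose columns are the $j$-subsets of $\Omega$. The system above has the square matrix $M_a$. This matrix is invertible \cite{Gottlieb}, since comparing entries gives $M_a^{\mathsf T}M_a=I+M_{a-1}M_{a-1}^{\mathsf T}$. Hence every $G_A$ lies in $\langle\mathcal S\rangle$.

\emph{Step 3: splitting $\mathcal S_0$ into singletons.}
Treat the values $y=1,\dots,q-1$ in order. Once the smaller values have been split off, the sets containing $y$ are
\[
\{y\},\ [y,y+1],\ \dots,\ [y,q-1],\quad\text{and possibly some copies of }[y,q].
\]
Split $y$ off these sets in order of increasing size. When a set of size $a+1$ is reached, the sets of sizes $1,\dots,a$ have supplied $a$ copies of $\{y\}$, so Step 2 applies. At the end all sets are singletons. Thus $\langle\mathcal S_0\rangle$ contains every function, and Step 1 finishes the proof.
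\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(b)]
Suppose $\deg p<nB-1$. Then (\ref{orth}) applies to $\phi,\phi',\phi_z,\dots,\phi_z$ for every pair $\phi,\phi'$ in Lemma \ref{span}. Some linear combination of the products $\phi\phi'$ is the indicator of $f=z$. Since $\phi_z(z)=1$, we get $p(z,\dots,z)=0$, contrary to (\ref{poly}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(c)]
Let $j_1,\dots,j_n$ attain the minimum in (\ref{Delta}). The grid $\prod_i\{0,\dots,j_i\}$ has at least $N$ points. Cut it into lines parallel to $\mathbf 1=(1,\dots,1)$, and select every $k$th point of each line, starting with the first. At least $N/k=q$ points are selected. Assign distinct selected points $v_y$ to the values $y$.

Place the $k$ elements of $z^{-1}(y)$ at $v_y,v_y+\mathbf 1,\dots,v_y+(k-1)\mathbf 1$, and call the position of $x$ by the name $\xi(x)$. All $N$ positions are distinct. The level sets of the coordinate $\xi_i$ partition $X$ into at most $k+j_i$ blocks, and $z$ is injective on each. Let $\phi_i$ be the test function of $z$ and this partition.

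Suppose that $\phi_i(f)\ne0$ for all $i$. Let $u_y$ be the projection of $v_y$ orthogonal to $\mathbf 1$. On each level set of $\xi_i$, the function $f$ is a rearrangement of $z$. Hence $\sum_x(u_{f(x)})_i\,\xi_i(x)=\sum_x(u_{z(x)})_i\,\xi_i(x)$. We sum over $i$ and use the fact that $\xi(x)$ projects to $u_{z(x)}$, obtaining
\begin{align}
\sum_x u_{f(x)}\cdot u_{z(x)}=\sum_x\|u_{z(x)}\|^2=\sum_x\|u_{f(x)}\|^2 .
\end{align}
The last equality holds because $f$ and $z$ are balanced. It follows that $u_{f(x)}=u_{z(x)}$ for every $x$.

Now $f(x)=z(x')$ for some $x'$ with $\xi_1(x')=\xi_1(x)$. The positions $\xi(x')$ and $\xi(x)$ have the same projection and the same first coordinate, so $x'=x$. Therefore $f=z$. The sum in (\ref{orth}) equals $p(z,\dots,z)\ne0$, and so $\deg p\ge\sum_i(N-k-j_i)=nB-\Delta$.
\end{proof}

\section{Comparison with Classical and Unentangled Algorithms}\label{compare}

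\subsection{Classical algorithms}

\begin{theorem}\label{classical}
The optimal deterministic classical algorithm makes $D=nB+\max\{\delta,k-n+h\}$ queries. For $r=1$ this is $n2^{m-1}+\max\{1,2^{m-1}-\lceil n/2\rceil\}$.
\end{theorem}

\begin{proof}
In both directions we build a balanced function $z$ point by point. A point is \emph{new} if it has not been queried in any box. A value is \emph{full} if it has been assigned $k$ times. Let $w_i$ be the minimum, over $y$, of the number of times $y$ was assigned during a query to box $i$. Put $w=\sum_iw_i$.

\emph{Upper bound.} Query new points and assign the answers to $z$. If an answer is already full, assign any non-full value in its place; this never happens on a balanced and equal input. Stop when only one value is not full, and complete $z$ with that value.

Whenever possible, choose a box whose $w_i$ cannot increase at this query. If there is none, choose any box. In that case every box has a unique least assigned value, and this value is not full. Some $y$ is the least assigned value of only $\nu\le\lfloor n/q\rfloor$ boxes, and $y$ has been assigned at least $w+n-\nu$ times. If $\nu\ge1$, then $y$ is not full, so $w+1\le k-n+\nu$. If $\nu=0$, then $w+1\le k-n+1$. Hence $w\le\max\{0,k-n+h\}$ at all times.

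Next choose a least assigned value $y_i$ for each box, and query $f_i$ at all its unqueried points outside $z^{-1}(y_i)$. Box $i$ has now received $B+w_i$ queries. If $r=1$ and $w=0$, query one more point of $f_1$. In all cases some function is known at more than $k$ points, which reveals the type. Constant functions are now known completely. Balanced functions are equal exactly when all answers agree with $z$.

\emph{Lower bound.} We extend the alternating adversary of \cite{Byramji}. Choose values $y_1,\dots,y_n$, not all the same, so that each value occurs at least $\lfloor n/q\rfloor$ times. All queries are answered according to $z$. At new points, box $i$ assigns values in rounds, and each round runs through $Y$ and ends with $y_i$. We stop using this rule when the value due is already full, or when all values but one are full. We then complete $z$ to a balanced function.

When the algorithm halts on $(z,\dots,z)$, the function $z$ must be constant on the unqueried points of each box. Otherwise, exchanging two values in that box would give an unequal input with the same answers. In particular, the rule has stopped by then. Also, box $i$ receives at least $B+w_i$ queries.

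Consider the moment when the rule stops. In the first case let $y$ be the value due, and in the second case let $y$ be a full value among the $y_i$. In either case $y$ is full and is absent from the unfinished round of at least $h$ boxes. So $k\le w+n-h$, and there are at least $nB+\max\{0,k-n+h\}$ queries.

Finally let $r=1$. If every box received only $B$ queries, each would have shown a single value. A constant input would then give the same answers.
\end{proof}

\subsection{Algorithms without entanglement}

Let $r=1$, with separate access. An algorithm is \emph{unentangled} if, just before and just after each query, each of the $m+1$ qubits given to the box is in a pure state of its own. This is required on every promised input and for every measurement record of positive probability. It extends the notion used in \cite{Huang}, and puts no restriction on the operations between queries.

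\begin{theorem}\label{product}
Every exact unentangled algorithm makes at least $D-2\sqrt N-5$ queries.
\end{theorem}

The link between product states and affine functions used below is known \cite{KMR}. Tracking the imbalances of components is familiar from the majority problem \cite{SW}.

\begin{proof}
Add to $X$ a point $*$ at which every function is $0$. This point is never counted in sizes or weights. We follow any measurement outcomes of positive probability.

\emph{Step 1: what a query sees.}
The address qubits are in a product state, whose support is a subcube $C$ of $X$. Let $f$ be the function in the box. We define a \emph{probe set} $P$ according to the state of the answer qubit.
\begin{itemize}
\item For $\ket+$, the query does nothing. Put $P=\emptyset$.
\item For $\ket-$, the amplitude of $x$ is multiplied by $(-1)^{f(x)}$. The result is a product state only if this sign factors over the bits of $x\in C$. So $f$ is affine on $C$. Put $P=C$.
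\item Any other state is linearly independent of its bit flip, so $f$ must be constant on $C$. Put $P=C\cup\{*\}$.
\end{itemize}
Suppose that two inputs reach the query in the same state, with $f$ and $z$ in the box. If $f\oplus z$ is constant on $P$, they leave it in the same state up to a phase. A nonconstant affine function is balanced on $C$. So, for such inputs, $f\oplus z$ is constant on $P$ exactly when $\Lambda(f)\ne0$, where in the three cases
\begin{align}\label{Lambda}
\Lambda(f)=1,\qquad\Lambda(f)=\sum_{x\in C}(-1)^{f(x)\oplus z(x)},\qquad\Lambda(f)=1+(-1)^{f(x_0)\oplus z(x_0)} .
\end{align}
Here $x_0$ is any point of $C$.

\emph{Step 2: the adversary's data.}
The adversary keeps a partition of $X\cup\{*\}$ into \emph{clusters}, initially singletons. A function $z$ is fixed on the cluster $K_0$ containing $*$. On every other cluster, called \emph{free}, $z$ is fixed only up to complementation. The \emph{weight} $\omega$ of a subset of a cluster is the absolute difference between its numbers of zeros and ones. For each box $i$ there is also a finer partition into \emph{$i$-groups}, initially singletons. We maintain three properties:
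\begin{itemize}
\item every earlier probe set lies inside one cluster;
\item every free cluster has at most $\sqrt N$ points;
\item every group has weight $0$ or $1$.
\end{itemize}
A \emph{candidate} is a balanced $z$ consistent with the clusters. By Step 1, all tuples of candidates lead to the same current state.

Let $a$ be the number of free clusters of weight one, and put $\Phi=a-\omega(K_0)$. If $\Phi\ge\sqrt N$, a candidate exists. To construct it, start from $K_0$ and orient the free clusters of weight at least two one at a time, each against the current imbalance. The imbalance stays at most $\omega(K_0)+\sqrt N$. Since $N$ is even, the clusters of weight one can cancel it exactly. At least $(\Phi-\sqrt N)/2$ of them then have each orientation.

The adversary follows Steps 3 and 4 as long as $\Phi\ge3\sqrt N+8$.

\emph{Step 3: a query across clusters is a comparison of two points.}
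Suppose that the next query goes to box $i$ and that its probe set $P$ meets more than one cluster. Then $C$ meets a free cluster $K$. Join two points whenever they lie in a common earlier probe set of box $i$. Let $A\subseteq K$ be a connected component that meets $C$.

Take the candidate $z$ constructed above, and any set of at most four points of $C$ that meets $A$. At least $\sqrt N$ clusters of weight one and of each orientation avoid these points. Complement $z$ on $A$, and restore the balance by complementing $\omega(A)$ of those clusters. Call the result $f$. The function $f\oplus z$ is constant on all earlier probe sets of box $i$. Thus the input with $f$ in box $i$ and $z$ elsewhere reaches the present query in the same state. So both $f$ and $z$ obey the restriction found in Step 1.

In the third case of Step 1, applying this to pairs of points shows that $C\subseteq A$. In the second case, it shows that $A$ meets every two-dimensional affine plane in $C$ in an even number of points. The indicator of $A$ is then affine on $C$. As $C\not\subseteq K$, the set $A\cap C$ is a hyperplane of $C$. This applies to every free cluster that meets $C$. In both cases, therefore, $P$ meets exactly two clusters.

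Choose $x\in A\cap C$ and $x'\in P\setminus K$. Now let $z$ be any candidate, and let $f$ be any balanced function such that $f\oplus z$ is constant on all earlier probe sets of box $i$. Then $f\oplus z$ is constant on $A$ and affine on $C$. Consequently
\begin{align}\label{link}
f\oplus z\text{ is constant on }P\quad\Longleftrightarrow\quad(f\oplus z)(x)=(f\oplus z)(x').
\end{align}

\emph{Step 4: the adversary's move.}
We call a query as in Step 3 a \emph{link}. Other queries change nothing. At a link, merge the clusters of $x$ and $x'$, and merge their $i$-groups. The adversary chooses the relative orientation of the two clusters as follows.
\begin{itemize}
\item If both groups have weight one, it makes these two weights cancel. We call such a link a \emph{pairing}.
\item Otherwise, it makes the weights of the two clusters subtract.
\end{itemize}
If the new cluster is free and has more than $\sqrt N$ points, it is absorbed into $K_0$, again so that the weights subtract. The number $\gamma$ of absorptions is at most $\sqrt N$.

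A move preserves the three properties and lowers $\Phi$ by at most $2\sqrt N+2$, so a candidate still exists. The algorithm cannot halt while $\Phi\ge3\sqrt N+8$. Indeed, there are then two different candidates $f$ and $z$, and it does not distinguish $(f,z,\dots,z)$ from $(z,\dots,z)$. Once $\Phi<3\sqrt N+8$, the adversary fixes a candidate $z$. The algorithm runs to its end on $(z,\dots,z)$, and no further query is called a link.

\emph{Step 5: counting pairings.}
Let $e(K)$ count the groups of weight zero inside the cluster $K$, over all boxes. A pairing increases the total by one, and any other link decreases it by one. We claim that, up to the moment when $z$ is fixed,
\begin{align}\label{inv}
\omega(K)\le e(K)+1\ \text{ and }\ \omega(K)\equiv e(K)+1\!\!\pmod2\quad\text{for free }K,\qquad\omega(K_0)\le e(K_0)+2 .
\end{align}
These hold initially. For a free cluster they imply $|\omega(K)-1|\le e(K)$.

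Consider a merge of clusters with data $(\omega_1,e_1)$ and $(\omega_2,e_2)$, of which the second is free. A pairing gives $\omega\le\omega_1+\omega_2$ and $e=e_1+e_2+1$, which preserves both inequalities. Any other link gives $\omega=|\omega_1-\omega_2|$ and $e=e_1+e_2-1$. If both clusters are free, then $\omega\le|\omega_1-1|+|\omega_2-1|\le e+1$. If the first is $K_0$, then $0\le\omega_1\le e_1+2$ and $1-e_2\le\omega_2\le1+e_2$ give $\omega\le e+2$. An absorption gives $\omega\le\max\{\omega_1,\omega_2\}$ and $e=e_1+e_2$. The congruence is preserved because $\omega\equiv\omega_1+\omega_2\pmod 2$. This proves (\ref{inv}).

Suppose there are $E$ links, of which $J$ are pairings. When $z$ is fixed, there are $N-E-\gamma$ free clusters and $n+2J-E$ groups of weight zero. A free cluster whose weight is not one has $e(K)\ge1$. Therefore
\begin{align}\label{J}
2J=N-n-\gamma+\sum_{K\text{ free}}\big(e(K)-1\big)+e(K_0)\ \ge\ N-n-\gamma-\Phi-2\ >\ N-n-4\sqrt N-10 .
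\end{align}

\emph{Step 6: each pairing costs an extra query.}
Let box $i$ receive $t_i$ queries, including $E_i$ links and $J_i$ pairings. There are $N-E_i$ $i$-groups not containing $*$. Say that $c_0$ of them have weight zero, $c_+$ have an extra one, and $c_-$ have an extra zero. The sum over all $i$-groups of the smaller of the numbers of zeros and ones is $J_i$. Hence $c_\pm\le k-J_i$.

Take the $c_0$ groups of weight zero, together with $\min\{c_+,c_-\}$ disjoint pairs of groups of opposite kinds. This gives $u$ disjoint nonempty sets on each of which $z$ has equally many zeros and ones, where
\begin{align}
u=N-E_i-\max\{c_+,c_-\}\ge k+J_i-E_i .
\end{align}
For $\epsilon\in\{0,1\}^u$, let $f_\epsilon$ be $z$ complemented on the sets selected by $\epsilon$. It is balanced, and it satisfies the right side of (\ref{link}) at every link of box $i$.

Let $\Pi(\epsilon)$ be the product of the forms $\Lambda(f_\epsilon)$ of (\ref{Lambda}) over the other $t_i-E_i$ queries to box $i$. Each factor has degree at most one in $\epsilon$, and $\Pi(0)\ne0$. Suppose that $\Pi(\epsilon)\ne0$. By induction over the queries, the input with $f_\epsilon$ in box $i$ and $z$ elsewhere passes through the same states as $(z,\dots,z)$. It is then declared equal with positive probability, so $\epsilon=0$.

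Thus $\Pi$ agrees on $\{0,1\}^u$ with a nonzero multiple of $\prod_j(1-\epsilon_j)$, and its degree is at least $u$. This gives $t_i\ge E_i+u\ge k+J_i$. The total is at least $nk+J$, where $J\ge0$ and, by (\ref{J}), $J>k-n/2-2\sqrt N-5$. Comparison with Theorem \ref{classical} completes the proof.
\end{proof}

A classical algorithm is unentangled, so this bound is tight up to $2\sqrt N+5$ queries. For example, two Boolean functions of $m\ge2$ bits in separate boxes need $3\cdot2^{m-1}-1$ classical queries and $3\cdot2^{m-1}-O(2^{m/2})$ unentangled queries. With entanglement they need $2^m$.

\section{An Optimal Algorithm for Permutations}\label{permsec}

For $r=m$ the balanced functions are the permutations of $X$, and $B=N-1$. A permutation can also be given by an in-place oracle \cite{Kashefi}, whose joint form is $O_F\ket{i}\ket{x}=\ket{i}\ket{f_i(x)}$. Only the question of equality remains. Here joint access saves an unbounded number of queries over separate access.

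\begin{theorem}\label{perm}
To decide exactly whether $n$ permutations of $X$ are equal, $T=n(N-1)-\Delta$ queries to $O_F$ are necessary and sufficient. In particular, $T=2N-\lceil2\sqrt N\rceil$ for $n=2$, and $T=n(N-1)-m$ for $n\ge m$. Separate in-place boxes need $n(N-1)$ queries.
\end{theorem}

We use the coset identification method of \cite{CP}, where transposed diagrams are also used to identify an even permutation. Let $S^\lambda$ be the irreducible representation of $S_N$ with Young diagram $\lambda$. We need three standard facts \cite{Sagan,FH}.
\begin{itemize}
\item $S^\lambda\otimes\sgn\cong S^{\lambda'}$, where $\lambda'$ is the transposed diagram.
\item If $\lambda$ has $a$ rows, then $S^\lambda$ occurs in $(\mathbb C^a)^{\otimes N}$, with $S_N$ permuting the factors (Schur-Weyl duality).
\item If the first row of $\lambda$ has length $a$, then $S^\lambda$ occurs in $(\mathbb C^N)^{\otimes(N-a)}$, with $S_N$ permuting the basis of each factor (Young's rule).
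\end{itemize}

\begin{proof}
The entries of $O_F$ have degree at most one. So the lower bounds of Theorem \ref{lower}(a) and (c) apply unchanged.

For the upper bound, let $\Gamma=S_N^n$, and let $\Gamma_0\cong S_N$ be the subgroup of equal tuples. Let $R$ be the unitary representation of $\Gamma$ induced from the character $\sgn^{n+1}$ of $\Gamma_0$. It contains a unit vector $v$ such that $R(F)v$ is $\pm v$ for $F\in\Gamma_0$, and is orthogonal to $v$ for $F\notin\Gamma_0$.

Take an irreducible constituent $S^{\lambda^1}\boxtimes\dots\boxtimes S^{\lambda^n}$ of $R$, and let $a_i$ be the length of the first row of $\lambda^i$. By Frobenius reciprocity, $\sgn^{n+1}$ occurs in $\bigotimes_iS^{\lambda^i}$. By the first fact, $\sgn$ occurs in $\bigotimes_iS^{(\lambda^i)'}$. By the second, $(\mathbb C^{a_1\cdots a_n})^{\otimes N}$ contains a nonzero antisymmetric tensor. Hence $a_1\cdots a_n\ge N$, and (\ref{Delta}) gives $\sum_i(N-a_i)\le T$.

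The representation $O$ of $\Gamma$ contains the permutation representation of each factor $S_N$. It also contains the trivial representation. By the third fact, every irreducible constituent of $R$ therefore occurs in $O^{\otimes T}$. After adding a large enough workspace, on which $\Gamma$ acts trivially, we can embed $R$ isometrically in $O^{\otimes T}\otimes I$. The algorithm prepares the image of $v$, makes $T$ parallel queries, and measures the projector onto its initial state.

For $n=2$, the least value of $a_1+a_2$ with $a_1a_2\ge N$ is $\lceil2\sqrt N\rceil$. For $n\ge m$, the inequality $j+1\le2^j$ gives $\Delta\ge m$, and $j_1=\dots=j_m=1$ attains this value.
\end{proof}

\section{Conclusion}\label{concl}

We have found the exact number of queries needed to decide the type and the equality of $n$ Boolean functions of any number of bits, for classical, separate and joint access. For fixed $n$ and separate boxes, entanglement saves $(1-o(1))2^{m-1}$ queries, which is asymptotically the whole quantum advantage. The classical and separate counts hold for any number of output bits, and the joint count holds whenever $m\ge2r$. For permutations with in-place oracles, the saving due to joint access is exactly $\Delta$.

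Two questions remain open. For $2\le r\le m<2r$, we know the joint complexity with the oracle $U_F$ only to within $\Delta-1$ queries. Also, Theorem \ref{product} concerns pure states, and it does not cover algorithms that use separable mixed states.

\begin{thebibliography}{99}
\bibitem{Deutsch} D. Deutsch, Quantum theory, the Church-Turing principle and the universal quantum computer, Proc. R. Soc. Lond. A 400, 97 (1985).
\bibitem{DJ} D. Deutsch and R. Jozsa, Rapid solution of problems by quantum computation, Proc. R. Soc. Lond. A 439, 553 (1992).
\bibitem{Huang} H.-L. Huang, A. K. Goswami, W.-S. Bao and P. K. Panigrahi, Demonstration of the essentiality of entanglement in a Deutsch-like quantum algorithm, arXiv:1706.09489 (2017).
\bibitem{GMBP} S. Gangopadhyay, Manabputra, B. K. Behera and P. K. Panigrahi, Generalization and demonstration of an entanglement based Deutsch-Jozsa like algorithm using a 5-qubit quantum computer, arXiv:1708.06375 (2017).
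\bibitem{vanDam} W. van Dam, Quantum oracle interrogation: getting all information for almost half the price, Proc. 39th FOCS (1998), arXiv:quant-ph/9805006.
\bibitem{Zhandry} M. Zhandry, Quantum oracle classification: the case of group structure, arXiv:1510.08352 (2015).
\bibitem{CP} D. Copeland and J. Pommersheim, Quantum query complexity of symmetric oracle problems, Quantum 5, 403 (2021), arXiv:1812.09428.
\bibitem{AIN} A. Ambainis, J. Iraids and D. Nagaj, Exact quantum query complexity of $\mathrm{EXACT}^n_{k,l}$, arXiv:1608.02374 (2016).
\bibitem{Byramji} F. Byramji, Query complexity of Boolean functions on slices, arXiv:2211.16402 (2022).
\bibitem{Beals} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, Quantum lower bounds by polynomials, J. ACM 48, 778 (2001).
\bibitem{deWolf} R. de Wolf, Nondeterministic quantum query and communication complexities, SIAM J. Comput. 32, 681 (2003).
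\bibitem{BV} E. Bernstein and U. Vazirani, Quantum complexity theory, SIAM J. Comput. 26, 1411 (1997).
\bibitem{Sagan} B. E. Sagan, \emph{The Symmetric Group}, 2nd ed., Springer (2001).
\bibitem{McKay} T. McKay, On plethysm conjectures of Stanley and Foulkes, J. Algebra 319, 2050 (2008).
\bibitem{OpenAI} OpenAI, Quadratic stabilization of the canonical Foulkes-Howe map, preprint, github.com/openai/math (2026).
\bibitem{Gottlieb} D. H. Gottlieb, A certain class of incidence matrices, Proc. Amer. Math. Soc. 17, 1233 (1966).
\bibitem{KMR} D. Kenigsberg, T. Mor and G. Ratsaby, Quantum advantage without entanglement, arXiv:quant-ph/0511272 (2005).
\bibitem{SW} M. E. Saks and M. Werman, On computing majority by comparisons, Combinatorica 11, 383 (1991).
\bibitem{Kashefi} E. Kashefi, A. Kent, V. Vedral and K. Banaszek, A comparison of quantum oracles, arXiv:quant-ph/0109104 (2001).
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer (1991).
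\end{thebibliography}

\end{document}
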